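\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Optimal local limit theorems for occupancy models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

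\begin{abstract}
We prove local central limit theorems with error $O(\sigma^{-2})$, together with expansions to all orders, for the number of vertices of degree $d$ in an Erd\H{o}s--R\'enyi random graph and for the number of germs with $d$ neighbours in a germ--grain model. This removes the logarithmic factors from the bounds of Barbour, Braunsteins and Ross, and also their restriction to a fixed mean degree. For the random graph, one absolute constant serves for all $n$, $p$ and $d$. For the germ--grain model, the constant depends only on $d$ and the dimension. In one sparse regime the normal density has to be multiplied by a parity factor, and we determine exactly when. The proofs rest on zero-free discs for the moment generating function.
\end{abstract}

\section{Introduction}

Let $W$ be an integer valued random variable with mean $\mu$ and variance $\sigma^2$. Write $\varphi$ for the standard normal density, and put $x_k:=(k-\mu)/\sigma$. If $W$ is a sum of independent copies of a variable with span one and finite third moment, then the classical local central limit theorem (LCLT) gives
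\begin{equation}\label{iid}
 \sup_k\bigl|\P(W=k)-\sigma^{-1}\varphi(x_k)\bigr|=O(\sigma^{-2}),
\end{equation}
and this order is in general exact; see \citet[Chapter VII]{Pet}. We study the same question for the occupancy counts
\begin{equation}\label{Wdef}
 W:=\sum_{i=1}^n \I\{M_i=d\}
\end{equation}
in two models:
\begin{enumerate}
\item the \emph{Erd\H{o}s--R\'enyi graph} $G(n,p)$, in which $M_i$ is the degree of vertex $i$;
\item the \emph{germ--grain model}, in which $n$ germs are dropped uniformly on a torus of volume $n$, and $M_i$ counts the other germs within distance $r$ of germ $i$.
\end{enumerate}

For balls thrown into urns, \citet{HJ} reach the rate \eqref{iid}, using the fact that Poissonization makes the urns independent. \citet{Rol} reaches it for certain locally dependent sums. For the two models above, the known rates are slower. \citet{RR} prove LCLTs for isolated vertices by combining a global limit theorem with a smoothness estimate. \citet{BRR} use Stein's method to obtain the rate $\sigma^{-2}(\log\sigma)^{1/2}$ for isolated vertices when $np$ converges to a positive constant. The work closest to ours is that of \citet{BBR}. With $d$ and the mean degree held fixed, they obtain the rates
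\[
 \sigma^{-2}(\log\sigma)^{5/2}\qquad\text{and}\qquad \sigma^{-2}(\log\sigma)^{3/2}
\]
for the random graph and for the planar germ--grain model, respectively. The logarithms come from a concentration inequality on which their method relies. We know of no better bounds.

One would like to have \eqref{iid} with no logarithm and with no condition on the parameters. There is an obstruction. In a very sparse graph, almost all vertices that are not isolated lie in isolated edges, so that $W$ favours one parity if $d\in\{0,1\}$. Our main result says that this is the only obstruction. With $\rho:=\E(-1)^W$, there is an absolute constant $C$ such that, \emph{for all $n$, $p$ and $d$},
\begin{equation}\label{headline}
 \sup_k\Bigl|\P(W=k)-\bigl(1+(-1)^k\rho\bigr)\sigma^{-1}\varphi(x_k)\Bigr|\le C\sigma^{-2}.
\end{equation}
The term involving $\rho$ can be deleted when $2\le d\le n-3$. The same bound holds in the germ--grain model for all $n$ and $r$, with $C$ depending only on $d$ and the dimension. In both models we also obtain expansions to all orders, and for the random graph we use them to show that the order $\sigma^{-2}$ is exact.

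Instead of Stein's method, we show that $\E z^W$ has no zeros in a fixed disc about $z=1$. The passage from zero-free regions to limit theorems is well established; see \citet{DT}, \citet{LPRS}, \citet{FMN}, \citet{MS} and \citet{JPSS}. So is the technique of excluding zeros by an induction on ratios of partition functions; see \citet{SS} and \citet{Bar}. The main work here is to make the disc independent of the mean degree. For the random graph, we do so by an induction in which each vertex has its own target degree. We then control the characteristic function away from the origin by a switching of edges that makes $W$ a sum of conditionally independent variables.

Section~\ref{sec:method} states the general criterion, and Section~\ref{sec:appl} states the results for the two models. These results are proved in Section~\ref{sec:proofs}, and the criterion in Section~\ref{sec:general}. Section~\ref{sec:aux} contains an auxiliary estimate for random subsets.

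\section{The method}\label{sec:method}

\subsection{Zero-free discs and LCLTs}

Let $W$ be integer valued, with all exponential moments finite and with $\sigma>0$. Let $\kappa_l$ be its cumulants. For complex $s$, define
\[
 \Phi(s):=\E e^{s(W-\mu)},\qquad \Psi(s):=\frac{\E[(-1)^We^{s(W-\mu)}]}{\Phi(s)},\qquad \rho:=\Psi(0).
\]
For $A\ge1$ and $v>0$, consider the following conditions.
\begin{itemize}
\item[(A1)] $\Phi(s)\neq0$ for $|s|\le 1/A$.
\item[(A2)] $\Phi(\pm1)\le Ae^{Av}$.
\item[(A3)] $|\Phi(it)|\le A\exp(-vt^2/A)$ for $-\pi\le t\le\pi$.
\item[(A3$'$)] $|\Phi(it)|\le A\exp(-v\sin^2t/A)$ for real $t$, and $|\Psi(s)|\le A$ for $|s|\le1/A$.
\end{itemize}
Each condition is preserved if $A$ is increased, or if $W$ is replaced by $n-W$ for an integer $n$.

Define polynomials $p_j$ and $q_j$ by
\[
 F(\eps,\xi):=\exp\Bigl\{\sum_{l\ge3}\frac{\kappa_l}{l!\,\sigma^2}\,\xi^l\eps^{l-2}\Bigr\}=\sum_{j\ge0}p_j(\xi)\eps^j,\qquad
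 F(\eps,\xi)\Psi(\eps\xi)=\sum_{j\ge0}q_j(\xi)\eps^j .
\]
Let $P_j(x)$ and $Q_j(x)$ be obtained from them on replacing each power $\xi^l$ by the Hermite polynomial $H_l(x):=(-1)^l\varphi^{(l)}(x)/\varphi(x)$. Thus $P_0=1$, $Q_0=\rho$ and $P_1=\kappa_3H_3/(6\sigma^2)$.

\begin{theorem}\label{general}
Assume (A1), (A2), and either (A3) or (A3$'$). There are constants $\sigma_0$, $C$ and $C_0,C_1,\dots$, depending only on $A$, such that the following holds if $\sigma\ge\sigma_0$. We have $C^{-1}v\le\sigma^2\le Cv$, and $|\kappa_l|\le C^l\,l!\,\sigma^2$ for $l\ge2$. The coefficients of $P_j$ and $Q_j$ are bounded by $C_j$. For all $m\ge0$ and $k\in\mathbb Z$,
\begin{equation}\label{expansion}
 \biggl|\P(W=k)-\frac{\varphi(x_k)}{\sigma}\sum_{j=0}^m\frac{P_j(x_k)+(-1)^kQ_j(x_k)}{\sigma^{j}}\biggr|\le \frac{C_m\,e^{-|x_k|}}{\sigma^{m+2}} .
\end{equation}
Under (A3), the terms $Q_j$ may be deleted.
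\end{theorem}

The bounds of \citet{BBR} are stated for the translated Poisson law $\TP(\mu,\sigma^2)$. This is a Poisson law shifted by an integer so as to have mean $\mu$ and variance in $[\sigma^2,\sigma^2+1)$. We write $\dtv$ for the total variation distance and $\dloc$ for the largest difference between point probabilities. Put $h_*:=\max_x|H_3(x)|\varphi(x)$ and
\[
 \operatorname{err}(k):=\P(W=k)-\bigl(1+(-1)^k\rho\bigr)\sigma^{-1}\varphi(x_k).
\]

\begin{corollary}\label{cor}
Under the conditions of Theorem~\ref{general}, and for any value of $\sigma>0$,
\begin{equation}\label{parity}
 \sup_k|\operatorname{err}(k)|\le C\sigma^{-2},\qquad \sum_k|\operatorname{err}(k)|\le C\sigma^{-1},
\end{equation}
where $C$ depends only on $A$. Under (A3), this remains true with $\rho$ replaced by $0$, and
\begin{equation}\label{TP}
 \dloc\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)\le C\sigma^{-2},\qquad \dtv\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)\le C\sigma^{-1}.
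\end{equation}
More precisely, under (A3) and for $\sigma\ge\sigma_0$,
\begin{equation}\label{exact}
 \sigma^2\dloc\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)=\frac{h_*}{6}\Bigl|\frac{\kappa_3}{\sigma^2}-1\Bigr|+O(\sigma^{-1}).
\end{equation}
\end{corollary}

\subsection{Smoothing by resampling}

To check (A3), we look for an embedded sum of independent variables, as in \citet{McD} and \citet{PP}. Suppose that, for some sigma algebra $\cF$, $W$ is the sum of an $\cF$-measurable variable and of integer valued variables $Y_1,\dots,Y_L$ that are conditionally independent given $\cF$. Then
\begin{equation}\label{cond}
 |\Phi(it)|\le\E\prod_{l=1}^L D_l,\qquad\text{where}\quad D_l:=\bigl|\E[e^{itY_l}\mid\cF]\bigr|.
\end{equation}
Now $1-D_l^2$ is the conditional variance of $e^{itY_l}$. Hence, for any $Y_l'$ with the same conditional law as $Y_l$,
\begin{equation}\label{deficit}
 1-\E D_l^2\ge\tfrac14\E\bigl|e^{itY_l}-e^{itY_l'}\bigr|^2=\sum_{j\ge1}\sin^2(jt/2)\,\P(|Y_l-Y_l'|=j).
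\end{equation}
The $D_l$ need not be independent. For the random graph, we handle this with a special case of the main inequality of \citet{Fin}.

\begin{lemma}[Finner]\label{finner}
Let $f_1,\dots,f_L$ be non-negative functions of a finite family of independent random variables, each of which is an argument of at most two of the functions. Then $\E\prod_lf_l\le\prod_l(\E f_l^2)^{1/2}$.
\end{lemma}

\section{Applications}\label{sec:appl}

In this section $W$ is given by \eqref{Wdef}. All the approximations hold equally for $n-W$, which is the variable used by \citet{BBR}.

\subsection{Erd\H{o}s--R\'enyi random graphs}

Let $n\ge2$, $0<p<1$ and $0\le d\le n-1$, and put $\lambda:=np$. Passing to the complementary graph replaces $(p,d)$ by $(1-p,n-1-d)$, so there is no loss in taking $p\le1/2$. Global approximations to $\law(W)$ are due to \citet{BKR} for smooth test functions, to \citet{Gol} in the Kolmogorov metric, and to \citet{Fan} in total variation.

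\begin{theorem}\label{ER}
For all $n$, $p$ and $d$, the bounds \eqref{parity} hold with an absolute constant. So does the expansion \eqref{expansion} for each $m$, provided that $\sigma$ exceeds an absolute constant. Moreover, if $p\le1/2$, the following hold.
\begin{itemize}
\item[(i)] If $d\ge2$, the parity terms may be deleted, and \eqref{TP} and \eqref{exact} hold, all with absolute constants. The same is true if $d\le1$ and $\lambda\ge\lambda_*>0$, with constants depending only on $\lambda_*$.
\item[(ii)] There is an absolute $\lambda_0>0$ such that, if $d\le1$, $\lambda\le\lambda_0$ and $n\ge12$, then
\[
 |\rho|=\exp\Bigl\{-\frac{2n\lambda^{d+2}}{(d+2)!}\bigl(1+O(\lambda+n^{-1})\bigr)\Bigr\}.
\]
\end{itemize}
\end{theorem}

By \eqref{parity}, if $\sigma\to\infty$, then
\[
 \sigma\sup_k\bigl|\P(W=k)-\sigma^{-1}\varphi(x_k)\bigr|=(2\pi)^{-1/2}|\rho|+O(\sigma^{-1}).
\]
So, for $p\le1/2$ and $\sigma\to\infty$, the uncorrected LCLT always holds for $d\ge2$. For $d=0$ it holds if and only if $n^3p^2\to\infty$, and for $d=1$ if and only if $n^4p^3\to\infty$.

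In the setting of \citet[Theorem 3.1]{BBR}, we can give the exact size of the error. Let $\beta:=e^{-\lambda}\lambda^d/d!$, let primes denote derivatives in $\lambda$, and set
\[
 k_2:=\beta(1-\beta)+\lambda(\beta')^2,\qquad
 k_3:=\beta(1-\beta)(1-2\beta)+3(1-2\beta)\lambda(\beta')^2+3\lambda^2(\beta')^2\beta''.
\]

\begin{corollary}\label{sharp}
Fix $d\ge0$ and $\lambda>0$, and let $p=\lambda/n$. As $n\to\infty$,
\begin{align*}
 \sigma^2\sup_k\bigl|\P(W=k)-\sigma^{-1}\varphi(x_k)\bigr|&\to\frac{h_*|k_3|}{6k_2},\\
 \sigma^2\dloc\bigl(\law(n-W),\TP(n-\mu,\sigma^2)\bigr)&\to\frac{h_*|k_2+k_3|}{6k_2}.
\end{align*}
For each $d$, both limits are positive for all but finitely many $\lambda$.
\end{corollary}

\subsection{Germ--grain models}

Let the $n$ germs be independent and uniform on the torus $[0,n^{1/\nu})^\nu$, where $\nu\ge1$. The \emph{degree} $M_i$ of germ $i$ is the number of other germs within Euclidean toroidal distance $r$ of it. Let $\lambda$ now be the volume of a ball of radius $r$ in $\mathbb R^\nu$. For fixed $r$, asymptotic normality follows from \citet{PY}. For $d=0$, \citet{GP} give a Berry--Esseen bound, and \citet{PP} give an LCLT without a rate. \citet[Theorem 3.2]{BBR} treat fixed $r$ and $\nu=2$.

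\begin{theorem}\label{GG}
Fix $d\ge0$ and $\nu\ge1$. With constants depending only on $d$ and $\nu$, the bounds \eqref{parity} hold for all $n$ and $r$ such that $\sigma>0$. If $\sigma\ge\sigma_0(d,\nu)$, then so does \eqref{expansion}, and the following hold.
\begin{itemize}
\item[(i)] If $d\ge2$, the parity terms may be deleted, and \eqref{TP} and \eqref{exact} hold. The same is true if $d\le1$ and $\lambda\ge\lambda_*>0$, with constants depending also on $\lambda_*$.
\item[(ii)] There is $\lambda_0=\lambda_0(\nu)>0$ such that, if $d\le1$ and $\lambda\le\lambda_0$, then
\[
 C^{-1}\exp(-Cn\lambda^{d+2})\le|\rho|\le C\exp(-n\lambda^{d+2}/C).
\]
\end{itemize}
\end{theorem}

\begin{remark}
In contrast to Theorem~\ref{ER}, we claim no uniformity in $d$ here. Nor do we remove the logarithm from the abstract bound of \citet[Theorem 2.2]{BBR} for general Stein couplings; Theorem~\ref{general} has different hypotheses.
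\end{remark}

\section{Proofs of the applications}\label{sec:proofs}

For each model there are four lemmas, which deal in turn with (A1), (A2), (A3) and the parity regime. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Erd\H{o}s--R\'enyi random graphs}

Here $p\le1/2$, constants are absolute unless stated otherwise, and
\[
 b:=\P(M_1=d),\qquad v:=nb(1-b).
\]

\begin{lemma}\label{ER1}
There is an absolute $\zeta_0>0$ such that $\E(1+\zeta)^W\ne0$ for $|\zeta|\le\zeta_0$. In particular, (A1) holds.
\end{lemma}

\begin{proof}
For a finite set $V$ and a vector $\mathbf d\in\mathbb Z^V$, define
\[
 Z_V(\mathbf d):=\E\prod_{i\in V}\bigl(1+\zeta\,\I\{M_i=d_i\}\bigr),
\]
where the degrees are those of the random graph on $V$ with edge probability $p$. Fix $\eps\in(0,1/6]$ so small that the first bound in Lemma~\ref{subset} is at most $1/4$. We prove by induction on $|V|$ that, for $|\zeta|\le\zeta_0$, no $Z_V(\mathbf d)$ vanishes, and that
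\begin{equation}\label{ratio}
 \Bigl|\frac{Z_V(\mathbf d')}{Z_V(\mathbf d)}-1\Bigr|\le\frac{\eps}{2\sqrt{1+|V|p}}
\end{equation}
whenever $\mathbf d$ and $\mathbf d'$ differ in just one coordinate. For $V=\emptyset$, we have $Z_V=1$.

Let $|V|=m+1$ and $\tau:=\sqrt{1+mp}$. Fix $j\in V$, and put $V':=V\setminus\{j\}$. By the induction hypothesis, each $Z_{V'}(\cdot)$ has a logarithm $L(\cdot)$ that is continuous in $\zeta$ and vanishes at $\zeta=0$. By continuity and \eqref{ratio}, changing one coordinate changes $L$ by the principal logarithm of the corresponding ratio, and hence by at most $\eps/\tau$.

Let $S\subset V'$ be the set of neighbours of $j$. It is independent of the graph on $V'$. Write
\[
 L\bigl((d_i-\I\{i\in S\})_{i\in V'}\bigr)=\bar h+h(S),
\]
where $\bar h$ is the expectation of the left hand side. Conditioning on $S$ gives
\begin{equation}\label{peel}
 e^{-\bar h}Z_V(\mathbf d)=\E e^{h(S)}+\zeta\,\E\bigl[e^{h(S)}\I\{|S|=d_j\}\bigr].
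\end{equation}
By Lemma~\ref{subset}, the first term is within $1/4$ of $1$, and the second has modulus at most $C\zeta_0/\tau$. Take $\zeta_0:=\eps/(16C)$, with this $C$. Then \eqref{peel} has modulus at least $1/2$, so $Z_V(\mathbf d)\ne0$.

Neither $h$ nor $\bar h$ depends on $d_j$. Changing $d_j$ therefore affects only the second term of \eqref{peel}, and multiplies $Z_V$ by a factor within $4C\zeta_0/\tau=\eps/(4\tau)$ of $1$. Since $\sqrt{1+(m+1)p}\le2\tau$ and $j$ was arbitrary, \eqref{ratio} follows.
\end{proof}

\begin{lemma}\label{ER2}
We have $\Phi(\pm1)\le e^{4v}$.
\end{lemma}

\begin{proof}
Each edge indicator affects two degrees. By Lemma~\ref{finner} and the inequality $e^y\le1+y+2y^2$ for $|y|\le2$,
\[
 \Phi(\pm1)\le\bigl(\E e^{\pm2(\I\{M_1=d\}-b)}\bigr)^{n/2}\le\bigl(1+8b(1-b)\bigr)^{n/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{ER3}
If $d\ge2$, then (A3) holds with an absolute $A$. If $\lambda\ge\lambda_*>0$, it holds for every $d$, with $A$ depending only on $\lambda_*$.
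\end{lemma}

\begin{proof}
If $v\le3$, then (A3) is trivial. So let $v>3$, which forces $n>12$.

Split the vertex set into blocks $B_1,\dots,B_L$, all of them pairs except for at most one singleton. Let $G$ have the law of $G(n,p)$. For each ordered pair $j\ne l$, take an independent uniform permutation $\alpha_{jl}$ of $B_j$. Form $G^\alpha$ by replacing each edge $\{x,y\}$ of $G$ with $x\in B_j$, $y\in B_l$ and $j\neq l$ by $\{\alpha_{jl}(x),\alpha_{lj}(y)\}$. Edges inside blocks are kept. For fixed $\alpha$, this permutes the possible edges, so $G^\alpha$ also has the law of $G(n,p)$. We compute $W$ from $G^\alpha$.

Write $e_G(x,B)$ for the number of edges of $G$ from $x$ to $B$. The degree in $G^\alpha$ of $x\in B_j$ is
\[
 e_G(x,B_j)+\sum_{l\ne j}e_G\bigl(\alpha_{jl}^{-1}(x),B_l\bigr).
\]
Given $G$, this depends only on $(\alpha_{jl})_{l\ne j}$. Thus the numbers $Y_j$ of vertices of degree $d$ in the blocks $B_j$ are conditionally independent given $\cF:=\sigma(G)$. Furthermore, $D_j$ depends only on the edges of $G$ that meet $B_j$. So \eqref{cond} and Lemma~\ref{finner} give
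\begin{equation}\label{prodD}
 |\Phi(it)|\le\prod_j(\E D_j^2)^{1/2}\le\exp\Bigl\{-\tfrac12\sum_j(1-\E D_j^2)\Bigr\}.
\end{equation}

Fix a pair $B_j=\{u,w\}$. Let $l\neq j$ be the first index with $e_G(u,B_l)\ne e_G(w,B_l)$. Such an index exists if $u$ and $w$ have different degrees in $G^\alpha$. Let $Y_j'$ be the value taken by $Y_j$ when $\alpha_{jl}$ is composed with the transposition of $u$ and $w$; if there is no such index, let $Y_j':=Y_j$. Since $l$ is a function of $G$, the variables $Y_j$ and $Y_j'$ have the same conditional law. The transposition moves one or two edges of $G^\alpha$ from one of $u,w$ to the other. By \eqref{deficit} and \eqref{prodD}, it is enough to show that
\begin{equation}\label{goal}
 \P(Y_j=1,\,Y_j'=0)\ge cb .
\end{equation}
In what follows, degrees refer to $G^\alpha$.

Suppose that $\lambda\ge\lambda_*$. The event in \eqref{goal} occurs if $M_u=d$ and $|M_w-d|\ge3$. Given all the edges at $u$, the degree $M_w$ is a constant plus a $\Bi(n-2,p)$ variable. This binomial law gives mass at least $c(\lambda_*)$ to the complement of any five consecutive integers. Indeed, if $\lambda$ is large, then all its point probabilities are at most $1/10$; otherwise, both $0$ and $5$ have probability at least $c(\lambda_*)$. This proves \eqref{goal}.

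It remains to treat $d\ge2$ and $\lambda\le1/4$. Here $3<nb\le n/d!$, so $d\le(n-1)/2$. Given $M_u=d$, the neighbours of $u$ form a uniform $d$-set. With probability at least $1/4$, this set does not contain $w$ and is not a block. Independently, with probability at least $3/4$, $w$ has no neighbour other than possibly $u$. On these events, the degrees of $(u,w)$ change from $(d,0)$ to $(d-a,a)$, with $1\le a<d$. This again proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{ER4}
There is an absolute $\lambda_0>0$ such that, if $d\le1$, $\lambda\le\lambda_0$ and $n\ge12$, then (A3$'$) and the formula in Theorem~\ref{ER}(ii) hold.
\end{lemma}

\begin{proof}
For a graph $G$, let $U(G)$ be the number of non-isolated vertices if $d=0$, and the number of vertices of degree one if $d=1$. We may work with $U$ in place of $W$. Let $J(G)$ be the number of components $K$ of $G$ for which $U(K)$ is odd. With $\omega:=p/(1-p)$, $|z|\le2$ and $|y|\le1$, define
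\[
 T_m(z,y):=\sum_{G\text{ on }\{1,\dots,m\}}\omega^{|E(G)|}z^{U(G)}y^{J(G)},\qquad T_0:=1.
\]
Let $a_k$ be the same sum over the connected graphs on $\{1,\dots,k\}$. Then $a_1=1$ and $a_2=\omega z^2$. Every connected graph has a spanning tree, so $|a_k|\le2^kk^{k-2}\omega^{k-1}(1+\omega)^{k^2/2}$. Hence
\begin{equation}\label{ak}
 \binom{n-1}{k-1}|a_k|\le(C\lambda)^{k-1},\qquad 2\le k\le n,
\end{equation}
and $\partial_ya_k$ satisfies the same bound.

Splitting off the component of vertex $m$ gives
\[
 T_m=T_{m-1}+\sum_{k=2}^m\binom{m-1}{k-1}a_kT_{m-k}.
\]
If $\lambda_0$ is small, induction on $m\le n$ and \eqref{ak} show that $T_m\ne0$ and
\[
 |T_m/T_{m-1}-1|\le\sum_{k\ge2}(2C\lambda)^{k-1}\le\tfrac12 .
\]
Substituting this back gives $T_m/T_{m-1}=1+(m-1)\omega z^2+O(\lambda^2)$. Therefore
\[
 \log T_n(z,1)=\binom n2\omega z^2+R(z),
\]
where $R$ is analytic in $|z|<2$, real on the real axis, and of order $O(n\lambda^2)$.

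Put $f(t):=\Re R(e^{it})$, so that
\[
 \log|\Phi(it)|=-2\binom n2\omega\sin^2t+f(t)-f(0).
\]
The function $f$ is even and $2\pi$-periodic, so $f'(0)=f'(\pi)=0$. Cauchy's estimate gives $|f''|\le Cn\lambda^2$, and $f(\pi)\le f(0)$ because $|\Phi(i\pi)|\le1$. Expanding about the nearest multiple of $\pi$, we get $f(t)-f(0)\le Cn\lambda^2\sin^2t$. Since $v\le n\lambda$, the first half of (A3$'$) follows for small $\lambda_0$.

For the second half, we use the identity
\[
 \partial_y\log T_n=\sum_k\binom nk(\partial_ya_k)\frac{T_{n-k}}{T_n}.
\]
A connected graph with $U$ odd has at least $d+3$ vertices. The only such trees with exactly $d+3$ vertices are the stars, and they have $U=3$. So, by \eqref{ak}, $\partial_y\log T_n=\theta(z^3+O(\lambda))$, where
\[
 \theta:=n\binom{n-1}{d+2}\omega^{d+2}=\frac{n\lambda^{d+2}}{(d+2)!}\bigl(1+O(n^{-1})\bigr).
\]
Since $(-1)^U=(-1)^J$, integrating over $-1\le y\le1$ gives
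\[
 \Psi(s)=\frac{T_n(e^s,-1)}{T_n(e^s,1)}=\exp\bigl\{-2\theta\bigl(e^{3s}+O(\lambda)\bigr)\bigr\}.
\]
Thus $|\Psi(s)|\le1$ for $|s|\le1/10$, if $\lambda_0$ is small. Taking $s=0$ gives the formula for $|\rho|$.
\end{proof}

Take $\lambda_*=\lambda_0$ in Lemma~\ref{ER3}, and recall that (A3) is trivial for $n\le12$. The four lemmas then show that the conditions of Theorem~\ref{general} always hold with an absolute $A$. Theorem~\ref{ER} follows from Theorem~\ref{general}, Corollary~\ref{cor} and Lemmas~\ref{ER3} and~\ref{ER4}.

\begin{proof}[Proof of Corollary~\ref{sharp}]
Put $q:=1-p$ and $X_i:=\I\{M_i=d\}$. For $j\le3$,
\[
 \E\prod_{i\le j}z_i^{M_i}=\prod_{i\le j}(q+pz_i)^{n-1}\prod_{i<l\le j}\Bigl(1+\frac{pq(z_i-1)(z_l-1)}{(q+pz_i)(q+pz_l)}\Bigr).
\]
The coefficient of $z^d$ in $(z-1)^a(q+pz)^{n-1-a}$ converges to the $a$-th derivative of $\beta$. Extracting coefficients, we find that
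\[
 n\operatorname{Cov}(X_1,X_2)\to\lambda(\beta')^2,\qquad n^2\,\E\prod_{i\le3}(X_i-b)\to3\lambda^2(\beta')^2\beta''.
\]
Also, $\E[(X_1-b)^2(X_2-b)]=(1-2b)\operatorname{Cov}(X_1,X_2)$. It follows that $\sigma^2/n\to k_2$ and $\kappa_3/n\to k_3$.

The two limits now follow from \eqref{expansion} with $m=1$, and from \eqref{exact} applied to $n-W$. Finally, $k_2$ and $k_3$ are entire functions of $\lambda$, and $k_3/k_2\to1$ as $\lambda\to\infty$. So $k_3$ and $k_2+k_3$ have only finitely many positive zeros.
\end{proof}

\subsection{Germ--grain models}

Constants now depend on $d$ and $\nu$. The bounds \eqref{parity} are trivial for bounded $\sigma$, so we suppose that $\sigma$ is large. Then $n$ is large. Also $\lambda\le\sqrt n$, since otherwise $\sigma^2\le n\mu\le n^{d+2}(1-cn^{-1/2})^{n-1-d}$ would be bounded. In particular, the side of the torus is a large multiple of $r$. Define
\[
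 v:=n\lambda\quad\text{if $d=0$ and $\lambda\le1$},\qquad v:=n\lambda^de^{-\lambda}\quad\text{otherwise}.
\]

Partition the torus into a set $\cC$ of congruent cubic \emph{cells}, with side in $[r,2r]$; there are at most $Cn/\lambda$ of them. For a cell $\alpha$, let $\bar\alpha$ be the union of the $3^\nu$ cells that touch it. Call $\alpha$ and $\alpha'$ \emph{adjacent} if $\bar\alpha$ and $\bar\alpha'$ have a cell in common. Each cell is adjacent to $\Delta:=5^\nu$ cells, counting itself.

Let $W_\alpha$ be the number of germs of degree $d$ in $\alpha$. It depends only on the germs in $\bar\alpha$. It is bounded by a constant, because a set of diameter $r$ contains at most $d+1$ germs of degree $d$.

We write $\E_u$ and $\P_u$ when the germs form a Poisson process of intensity $u$. We write $|R|$ for the volume of a region $R$, $N(R)$ for the number of germs in it, and $N$ for the total number of germs. If $f\ge0$ depends only on the germs in $R$, and $|R|\le n/2$, then
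\begin{equation}\label{compare}
 \E f=\frac{\E_1[f\,\I\{N=n\}]}{\P_1(N=n)}\le\frac{\max_j\P_1(N(R^c)=j)}{\P_1(N=n)}\,\E_1f\le C\,\E_1f .
\end{equation}

The first lemma combines a polymer expansion, in the manner of \citet{KP}, with de-Poissonization by the saddle point method; for the latter, see \citet{JS} and \citet{HJ}.

\begin{lemma}\label{GG1}
There are constants $\eps>0$ and $n_0$ such that the following holds for $n\ge n_0$. For each cell $\alpha$, let $g_\alpha$ be a complex function of the germs in $\bar\alpha$, satisfying
\begin{equation}\label{small}
 |g_\alpha|\le4,\qquad \E_u|g_\alpha|\le\eps\lambda e^{-\lambda/2}\quad\text{for }2/3\le u\le3/2 .
\end{equation}
Then $Z(g):=\E\prod_\alpha(1+g_\alpha)\ne0$. If $g'$ is a second such family, and if $\E_u|g_\alpha-g'_\alpha|\le\tau\lambda e^{-\lambda/2}$ for the same values of $u$, then
\[
 \bigl|\log|Z(g')/Z(g)|\bigr|\le C(1+\tau n).
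\]
\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $\eps$, which is chosen last. For $\cA\subset\cC$, put $g_\cA:=\prod_{\alpha\in\cA}g_\alpha$ and $R_\cA:=\bigcup_{\alpha\in\cA}\bar\alpha$. The letter $\gamma$ denotes a non-empty connected set of cells, and $\gamma^+$ is the set of cells adjacent to some cell of $\gamma$.

\emph{Step 1: the weights.} If $|\gamma|=j$, then $\gamma$ contains $j':=\lceil j/\Delta\rceil$ mutually non-adjacent cells, one of which may be prescribed. Since $|R_\gamma|\le Cj\lambda$, there is a constant $\eta>0$ such that $\eta|R_\gamma|\le j'\lambda/4$. By independence, and because $\lambda e^{-\lambda/4}\le2$,
\begin{equation}\label{weight}
 e^{\eta|R_\gamma|}\E_u|g_\gamma|\le4^j\,\eps\lambda e^{-\lambda/4}(2\eps)^{j'-1},\qquad 2/3\le u\le3/2.
\end{equation}
A given cell lies in at most $(e\Delta)^j$ connected sets of size $j$. Hence, for small $\eps$,
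\begin{equation}\label{KPsum}
 \sum_{\gamma\ni\alpha}2^{\Delta|\gamma|}e^{\eta|R_\gamma|}\E_u|g_\gamma|\le C\eps\min\{\lambda,1\}\le\tfrac12 .
\end{equation}

\emph{Step 2: complex intensities.} For complex $u=e^w$, and for $f$ depending only on the germs in $R$, define
\[
 \langle f\rangle_w:=e^{-(u-1)|R|}\E_1[u^{N(R)}f].
\]
This does not depend on the choice of $R$, and it is multiplicative over disjoint regions. Also, $|\langle f\rangle_w|\le e^{(|u|-\Re u)|R|}\E_{|u|}|f|$. Fix $\delta\in(0,1/10]$ so that $|u|-\Re u\le\eta$ for $|w|\le2\delta$, and let $w$ lie in this disc.

Put $Z_w(\cA):=\langle\prod_{\alpha\in\cA}(1+g_\alpha)\rangle_w$. Expanding the product, and sorting the terms by the connected component of a cell $\alpha\in\cA$, gives
\[
 Z_w(\cA)=Z_w(\cA\setminus\{\alpha\})+\sum_{\gamma:\,\alpha\in\gamma\subset\cA}\langle g_\gamma\rangle_w\,Z_w(\cA\setminus\gamma^+).
\]
Since $|\gamma^+|\le\Delta|\gamma|$, induction on $|\cA|$ and \eqref{KPsum} show that $Z_w(\cA)\ne0$ and
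\begin{equation}\label{cellratio}
 \bigl|Z_w(\cA)/Z_w(\cA\setminus\{\alpha\})-1\bigr|\le C\eps\min\{\lambda,1\}\le\tfrac12 .
\end{equation}
Thus $Z_w(\cC)=e^{n\Lambda(w)}$, where $\Lambda$ is analytic and $|\Lambda|\le C\eps$. By Cauchy's estimate, $|\Lambda'|+|\Lambda''|\le C\eps$ for $|w|\le3\delta/2$.

\emph{Step 3: the saddle point.} Define $\Gamma(w):=\E_1[e^{w(N-n)}\prod_\alpha(1+g_\alpha)]$. For any complex $w_0$,
\begin{equation}\label{cauchy}
 \P_1(N=n)\,Z(g)=\frac1{2\pi}\int_{-\pi}^{\pi}\Gamma(w_0+it)\,dt .
\end{equation}
For $|w|\le2\delta$, we have $\Gamma(w)=e^{nh(w)}$, with $h(w):=e^w-1-w+\Lambda(w)$. By Rouch\'e's theorem, $h'$ has exactly one zero in $|w|\le\delta$. We take this zero as $w_0$, and note that $|w_0|+|h(w_0)|\le C\eps$.

For $|t|\le\delta$, we have $|h''(w_0+it)-1|\le3\delta\le0.3$. Therefore
\[
 \bigl|e^{n(h(w_0+it)-h(w_0))}-e^{-nt^2/2}\bigr|\le e^{-0.7nt^2/2}-e^{-nt^2/2}.
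\]
The integral of the right hand side over $\mathbb R$ is less than $0.2\sqrt{2\pi/n}$.

For $\delta\le|t|\le\pi$ and $u=e^{w_0+it}$, we have $|u|-\Re u\ge\eta':=\min\{\eta,\delta^2/10\}$, if $\eps$ is small. The germs outside $R_\cA$ are independent of $g_\cA$, so
\[
 \bigl|\E_1[u^Ng_\cA]\bigr|\le e^{(|u|-1-\eta')n}\,e^{\eta|R_\cA|}\E_{|u|}|g_\cA| .
\]
The quantity $e^{\eta|R_\cA|}\E_{|u|}|g_\cA|$ factorizes over the components of $\cA$. By \eqref{KPsum}, its sum over $\cA$ is therefore at most
\[
 \prod_\gamma\bigl(1+e^{\eta|R_\gamma|}\E_{|u|}|g_\gamma|\bigr)\le e^{C\eps n}.
\]
Hence $|\Gamma(w_0+it)e^{-nh(w_0)}|\le e^{(C\eps-\eta')n}\le e^{-\eta'n/2}$ for small $\eps$. Since $\P_1(N=n)\sim(2\pi n)^{-1/2}$, it follows from \eqref{cauchy} that, for large $n$,
\begin{equation}\label{saddle}
 \bigl|Z(g)e^{-nh(w_0)}-1\bigr|\le\tfrac12 .
\end{equation}
In particular, $Z(g)\ne0$.

\emph{Step 4: comparison.} For $0\le y\le1$, the family $(1-y)g+yg'$ satisfies \eqref{small}. We apply the preceding steps to it, and denote it again by $g$. Then
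\[
 n\,\partial_y\Lambda(w)=\sum_\gamma\partial_y\langle g_\gamma\rangle_w\,\frac{Z_w(\cC\setminus\gamma^+)}{Z_w(\cC)} .
\]
Argue as for \eqref{weight}, prescribing the cell whose factor is differentiated. This gives $|\partial_y\langle g_\gamma\rangle_w|\le j4^j\tau\lambda(2\eps)^{j'-1}$. With \eqref{cellratio}, we obtain $|\partial_y\Lambda|\le C\tau$. The simple zero $w_0$ of $h'$ is differentiable in $y$, and so the derivative of $h(w_0)$ in $y$ equals $(\partial_y\Lambda)(w_0)$. The last assertion now follows from \eqref{saddle}.
\end{proof}

To deduce (A1), take $g_\alpha:=e^{sW_\alpha}-1$. For $|s|\le1$, we have $|g_\alpha|\le C|s|W_\alpha$. Also, for $2/3\le u\le3/2$,
\[
 \E_uW_\alpha=u|\alpha|e^{-u\lambda}(u\lambda)^d/d!\le C\lambda e^{-\lambda/2}.
\]
So \eqref{small} holds for $|s|\le c$, and (A1) follows.

\begin{lemma}\label{GG2}
Condition (A2) holds.
\end{lemma}

\begin{proof}
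If $d=0$ and $\lambda\le1$, let $U_\alpha$ be the number of non-isolated germs in $\alpha$; otherwise, let $U_\alpha:=W_\alpha$. Then $U:=\sum_\alpha U_\alpha$ is $n-W$ or $W$. Since $U\ge0$ and $e^{\E U}\le\E e^U$, it suffices to show that $\E e^U\le Ce^{Cv}$.

Put $\chi:=3\Delta$. We have $\E_1e^{\chi U_\alpha}\le1+C\lambda v/n$. In the first case, this holds because $U_\alpha\le N(\bar\alpha)\I\{N(\bar\alpha)\ge2\}$. In the second, it holds because $W_\alpha$ is bounded and has mean at most $C\lambda v/n$.

Colour the cells with $\Delta$ colours so that distinct adjacent cells differ, and split each colour class into three nearly equal parts. This gives $\chi$ sets $\cA$ of mutually non-adjacent cells, each with $|R_\cA|\le n/2$. By H\"older's inequality and \eqref{compare},
\[
 \E e^U\le\prod_\cA\Bigl(C\prod_{\alpha\in\cA}\E_1e^{\chi U_\alpha}\Bigr)^{1/\chi}\le Ce^{Cv}.\qedhere
\]
\end{proof}

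\begin{lemma}\label{GG3}
If $d\ge2$, then (A3) holds. If $d\le1$ and $\lambda\ge\lambda_*>0$, it holds with $A$ depending also on $\lambda_*$. If $d\le1$ and $\lambda\le1$, then
\begin{equation}\label{GGsparse}
 |\Phi(it)|\le C\exp\bigl\{-cn\lambda\sin^2t-cn\lambda^{d+2}\sin^2(t/2)\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose at least $cn/\lambda$ disjoint balls of radius $5r$, of total volume at most $n/2$. Call the concentric balls of radius $3r$ their \emph{cores}. Let $\cF$ record the germs outside the cores and the number of germs in each core. Let $Y_l$ be the number of germs of degree $d$ within distance $4r$ of the $l$-th centre.

The $Y_l$ are conditionally independent given $\cF$, and $W-\sum_lY_l$ is $\cF$-measurable. Moreover, $D_l$ is a function of the germs in the $l$-th ball, and it is the same function under $\P$ and under $\P_1$. By \eqref{cond}, \eqref{compare} and \eqref{deficit},
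\begin{equation}\label{GGphi}
 |\Phi(it)|\le C\prod_l(\E_1D_l^2)^{1/2}\le C\exp\Bigl\{-\frac{cn}{\lambda}\bigl(\pi_1\sin^2(t/2)+\pi_2\sin^2t\bigr)\Bigr\}.
\end{equation}
Here $\pi_j:=\P_1(|Y-Y'|=j)$, where $Y$ is the count for one ball, and $Y'$ is its value after the germs in the core have been placed afresh, independently and uniformly. We centre this ball at the origin. We write $B_s(x)$ for the ball of radius $s$ about $x$, and $B_s:=B_s(0)$.

\emph{Large $\lambda$.} Call a region \emph{crowded} if every ball of radius $r/8$ inside it contains at least $d+2$ germs. Each such ball contains a cube of a fixed grid whose cubes have diameter $r/8$. Only boundedly many of these cubes meet $B_{5r}$. So, as $\lambda\to\infty$, the Poisson process makes any given subset of $B_{5r}$ crowded with probability tending uniformly to $1$. Likewise, $\lambda$ or more uniform points make $B_{3r}$ crowded with probability tending to $1$.

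Let $\mathcal E$ be the event that $N(B_{3r})\ge\lambda$ and that some germ $x\in B_r$ has the following properties: its degree is $d$; all its neighbours are at distance at least $r/2$ from it; and $B_{5r}\setminus B_r(x)$ is crowded. On $\mathcal E$, for any other germ $y\in B_{4r}$, the set $B_r(y)\setminus B_r(x)$ contains a ball of radius $r/8$. So $y$ has degree greater than $d$. Thus $x$ is unique and $Y=1$. By the Mecke formula, there is a constant $\lambda_1\ge1$ such that, for $\lambda\ge\lambda_1$,
\[
 \P_1(\mathcal E)\ge\lambda\cdot\frac{e^{-\lambda}\lambda^d}{d!}\cdot2^{-d}\cdot\frac12 .
\]
On $\mathcal E$, the annulus $B_{5r}\setminus B_{3r}$ is crowded. After resampling, the core is also crowded with conditional probability at least $1/2$, if $\lambda_1$ is large enough. In that case $Y'=0$, because every $B_r(y)$ with $y\in B_{4r}$ contains a ball of radius $r/8$ lying in the core or in the annulus. Hence $\pi_1\ge c\lambda^{d+1}e^{-\lambda}$, and \eqref{GGphi} gives (A3).

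\emph{Bounded $\lambda$.} Let $\lambda\le\lambda_1$, and fix a unit vector $\mathbf e$. Say that the configuration has type $(a_1,a_2,a_3)$ if $B_{5r}$ contains $a_1$, $a_2$ and $a_3$ germs within distance $r/100$ of $-0.9r\mathbf e$, $0$ and $0.9r\mathbf e$ respectively, and no others. Germs in the three groups then have degrees $a_1+a_2-1$, $a_1+a_2+a_3-1$ and $a_2+a_3-1$.

For two given types with the same total $j$, the probability of seeing the first before resampling and the second afterwards is at least $c\lambda^j$. We use the following pairs.
\[
\begin{array}{c|c|c|c|c}
 d&\text{before}&\text{after}&|Y-Y'|&j\\\hline
 d\ge2&(1,1,d-1)&(1,0,d)&1&d+1\\
 1&(1,1,2)&(0,4,0)&1&4\\
 0&(1,0,2)&(0,3,0)&1&3\\
 0\text{ or }1&(1,0,1)&(0,2,0)&2&2
\end{array}
\]
Thus $\pi_1\ge c\lambda^{d+1}$ if $d\ge2$, while $\pi_1\ge c\lambda^{d+3}$ and $\pi_2\ge c\lambda^2$ if $d\le1$. The remaining claims follow from \eqref{GGphi}.
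\end{proof}

\begin{lemma}\label{GG4}
There is a constant $\lambda_0>0$ such that, if $d\le1$ and $\lambda\le\lambda_0$, then (A3$'$) and the bounds in Theorem~\ref{GG}(ii) hold.
\end{lemma}

\begin{proof}
Here $v\le n\lambda$, so \eqref{GGsparse} gives the first half of (A3$'$). With $\theta:=n\lambda^{d+2}$, it also gives $|\rho|\le Ce^{-c\theta}$.

Let $J_\alpha$ count the germs in $\alpha$ whose degree belongs to $\{d+2,d+4,\dots\}$. The number of germs of odd degree is even, so the parity of $W+\sum_\alpha J_\alpha$ is determined by $n$ and $d$. Take
\[
 g_\alpha:=e^{sW_\alpha}-1,\qquad g'_\alpha:=(-1)^{J_\alpha}e^{sW_\alpha}-1,
\]
so that $|\Psi(s)|=|Z(g')/Z(g)|$. For $|s|\le1$, we have $\E_u|g_\alpha-g_\alpha'|\le C\,\E_uJ_\alpha\le C\lambda^{d+3}$. Hence, if $\lambda_0$ and $s_0$ are small, Lemma~\ref{GG1} applies for $|s|\le s_0$, with $\tau=C\lambda^{d+2}$.

It follows that $\log|\Psi|$ is harmonic in $|s|<s_0$, and has absolute value at most $C(1+\theta)$ there. At $s=0$, this gives the lower bound on $|\rho|$. By the interior gradient estimate for harmonic functions, for $|s|\le s_0/2$,
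\[
 \log|\Psi(s)|\le\log|\rho|+C(1+\theta)|s|\le C-c\theta+C(1+\theta)|s| .
\]
This is bounded above by a constant on a smaller disc of fixed radius, which proves the second half of (A3$'$).
\end{proof}

Theorem~\ref{GG} now follows from Lemmas~\ref{GG1}--\ref{GG4}, Theorem~\ref{general} and Corollary~\ref{cor}; for its first two assertions, take $\lambda_*=\lambda_0$.

\section{Proof of Theorem~\ref{general}}\label{sec:general}

The argument is a version of the classical one for independent summands. Constants depend only on $A$, and on $m$ or $j$ where indicated.

\begin{proof}[Proof of Theorem~\ref{general}]
\emph{Cumulants.} Since $\sigma^2\le\Phi(1)+\Phi(-1)\le2Ae^{Av}$, we can make $v$ as large as we wish by increasing $\sigma_0$. By (A2) and convexity,
\begin{equation}\label{strip}
 |\Phi(s)|\le e^{Cv}\qquad\text{for }|\Re s|\le1 .
\end{equation}
By (A1) and the Borel--Carath\'eodory inequality, $|\log\Phi(s)|\le Cv$ for $|s|\le1/(2A)$. Cauchy's estimate then gives $|\kappa_l|\le C^l\,l!\,v$, and in particular $\sigma^2\le Cv$.

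Under either (A3) or (A3$'$), there is a real $t$ with $t^2\le C/v$ and $|\Phi(it)|\le1/2$. Since $\Re\Phi(it)\ge1-\sigma^2t^2/2$, it follows that $\sigma^2\ge cv$.

\emph{Moving off the imaginary axis.} We use the following observation. Let $a>0$ and $0<\delta_1\le1$. Suppose that $|\Phi(iu)|\le Ae^{-av}$ for all real $u$ with $|u-t|\le\delta_1$. Then
\begin{equation}\label{twoconst}
 |\Phi(s)|\le Ae^{-av/2}\qquad\text{for }|s-it|\le\delta_2,
\end{equation}
where $\delta_2>0$ depends only on $a$, $\delta_1$ and $A$. To see this, apply the maximum principle to the subharmonic function $\log|\Phi|$ on the left and right halves of the disc $|s-it|\le\delta_1$. On the semicircle use \eqref{strip}, and note that its harmonic measure tends to zero as $s\to it$.

Suppose that (A3) holds. Then \eqref{twoconst} applies at $t=\pi$. We have $|\Psi(s)|=|\Phi(s+i\pi)/\Phi(s)|$, and $|\Phi(s)|\ge e^{-Cv|s|^2}$ near $0$. So $|\Psi|\le Ae^{-cv}$ on a disc of fixed radius. Thus (A3$'$) holds with a larger $A$, and the coefficients of $Q_j$ are at most $C_je^{-c\sigma^2}$. This justifies deleting them, and we may assume (A3$'$) from now on. The stated bounds on the coefficients of $P_j$ and $Q_j$ follow from the cumulant bounds and from Cauchy's estimate for $\Psi$.

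\emph{Inversion.} Fix $k$, and write $x:=x_k$. Let $e_x:=1$ if $x\ge0$, and $e_x:=-1$ otherwise. With $s:=e_x/\sigma+it$,
\begin{equation}\label{inversion}
 \P(W=k)=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\E\bigl[(1+(-1)^{W+k})e^{s(W-\mu)}\bigr]\,e^{-s(k-\mu)}\,dt ,
\end{equation}
and $|e^{-s(k-\mu)}|=e^{-|x|}$. By the cumulant bounds, we can fix $\delta\in(0,1/(2A)]$ so that the exponent in $F(\eps,\xi)$ has modulus at most $|\xi|^2/4$ whenever $|\eps\xi|\le\delta$.

For $\delta/4\le|t|\le\pi/2$, the expectation in \eqref{inversion} has modulus at most $|\Phi(s)|+|\Phi(s+i\pi)|$. By (A3$'$) and \eqref{twoconst}, this is at most $Ce^{-c\sigma^2}$ when $\sigma$ is large.

For $|t|\le\delta/4$, put $\xi:=\sigma s=e_x+iy$. Then $|\xi|\le\delta\sigma/2$ for large $\sigma$, and the expectation equals
\[
 e^{\xi^2/2}\,F(\eps,\xi)\bigl(1+(-1)^k\Psi(\eps\xi)\bigr)\qquad\text{at }\eps=1/\sigma .
\]
As a function of $\eps$, the factor following $e^{\xi^2/2}$ is analytic in $|\eps|<\delta/|\xi|$, and it is bounded there by $(1+A)e^{|\xi|^2/4}$. At $\eps=1/\sigma$, it therefore equals
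\[
 \sum_{j=0}^m\sigma^{-j}\bigl(p_j(\xi)+(-1)^kq_j(\xi)\bigr)
\]
up to an error of at most $C_me^{|\xi|^2/4}(|\xi|/\sigma)^{m+1}$. Now $|e^{\xi^2/2}|=e^{1-|\xi|^2/2}$ and $dt=dy/\sigma$. So this error contributes at most $C_m\sigma^{-m-2}e^{-|x|}$ to \eqref{inversion}.

Extending the integrals of the polynomial terms to all real $y$ costs at most $C_me^{-c\sigma^2-|x|}$. Finally,
\[
 \frac1{2\pi}\int_{-\infty}^\infty\xi^le^{\xi^2/2-\xi x}\,dy=H_l(x)\varphi(x),
\]
and \eqref{expansion} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $\sigma\le\sigma_0$, the bounds \eqref{parity} and \eqref{TP} are trivial, since $\sum_k\sigma^{-1}\varphi(x_k)\le1+\sigma^{-1}$. For $\sigma\ge\sigma_0$, we obtain \eqref{parity} by taking $m=0$ in \eqref{expansion}.

A variable $Z$ with law $\TP(\mu,\sigma^2)$ satisfies (A1)--(A3) with $A=5$ and $v=\operatorname{Var}Z$, and its third cumulant equals its variance. Assume (A3) for $W$, and apply \eqref{expansion} with $m=1$ to both $W$ and $Z$. Since $0\le\operatorname{Var}Z-\sigma^2<1$, this gives
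\[
 \P(W=k)-\P(Z=k)=\frac1{6\sigma^2}\Bigl(\frac{\kappa_3}{\sigma^2}-1\Bigr)H_3(x_k)\varphi(x_k)+O\bigl(\sigma^{-3}e^{-|x_k|/2}\bigr).
\]
Both \eqref{TP} and \eqref{exact} follow.
\end{proof}

\section{Exponential moments for random subsets}\label{sec:aux}

The following estimate drives the induction in Lemma~\ref{ER1}. Its first part is in the spirit of the bounds for complex martingales of \citet{IM}.

\begin{lemma}\label{subset}
Let $p\le1/2$, $m\ge0$, $\tau:=\sqrt{1+mp}$ and $0<\eps\le1/6$. Let $S$ contain each element of an $m$-set independently with probability $p$. Let $h$ be a complex function of $S$ with $\E h(S)=0$, whose value changes by at most $\eps/\tau$ when one element is added. Then, for an absolute constant $C$,
\[
 \bigl|\E e^{h(S)}-1\bigr|\le C\eps,\qquad \max_k\E\bigl[|e^{h(S)}|\,\I\{|S|=k\}\bigr]\le C/\tau .
\]
\end{lemma}

\begin{proof}
Let $f$ be either $\Re h$ or $2\Re h$. Its increments are at most $a:=1/(3\tau)$. Couple $S$ with a uniform $k$-set so that one contains the other. This gives
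\[
 \E\bigl[f(S)\bigm||S|=k\bigr]\le a\,\E\bigl||S|-k\bigr|\le a(|k-mp|+\tau).
\]
Now reveal the elements of a uniform $k$-set one at a time. Two choices for the next element have completions that can be coupled to differ by at most one exchange. So the Doob martingale of $f$ has $k$ increments, each bounded by $2a$. The Azuma--Hoeffding bound yields
\begin{equation}\label{slice}
 \E\bigl[e^{f(S)}\bigm||S|=k\bigr]\le\exp\{a(|k-mp|+\tau)+2a^2k\}\le\exp\{1+|k-mp|/\tau\}.
\end{equation}

For $u=\pm1/\tau$ and $p':=pe^u/(1-p+pe^u)$, we have
\[
 \P(|S|=k)\,e^{u(k-mp)}=\E e^{u(|S|-mp)}\cdot\Bi(m,p')\{k\}.
\]
The first factor on the right is at most $e^{mpu^2}\le e$. The second is at most $C(1+mp'(1-p'))^{-1/2}\le C/\tau$, because $p'(1-p')\ge p/(2e)$. Together with \eqref{slice}, this proves the second bound of the lemma.

Summing over $k$ instead, with $f=2\Re h$, gives $\E|e^{h(S)}|^2\le C$. The Efron--Stein inequality gives $\E|h(S)|^2\le mp\,\eps^2/\tau^2\le\eps^2$. The first bound now follows from $|e^h-1|\le|h|(1+|e^h|)$ and the Cauchy--Schwarz inequality.
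\end{proof}

\end{document}
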